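\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$\boldsymbol\beta$-adic Halton sequences in arbitrary real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\boldsymbol\beta$-adic Halton sequence is known to be uniformly distributed for certain Pisot bases, whose odometers are group rotations. We remove every algebraic assumption on the individual bases. For pairwise multiplicatively independent real numbers $\beta_1,\dots,\beta_s>1$, the sequence is uniformly distributed if and only if the eigenvalue groups of the odometers are independent, and we give a formula for these groups. Outside a countable set of bases, the criterion reduces to a coprimality condition like Halton's.
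\end{abstract}

\section{Introduction}

A sequence in $[0,1[^s$ is \emph{uniformly distributed} (u.d.) if the proportion of its first $N$ terms lying in any given box tends to the volume of that box. Halton's sequence in integer bases is u.d.\ exactly when the bases are pairwise coprime. We look for the corresponding condition for real bases.

For $\beta>1$ put $\ell_0=1$, $a_{j+1}=\lceil\beta\ell_j\rceil-1$ and $\ell_{j+1}=\beta\ell_j-a_{j+1}\in\,]0,1]$. Then $1=\sum_{j\ge1}a_j\beta^{-j}$ is the quasi-greedy expansion of $1$. If it is eventually periodic, $\beta$ is a \emph{Parry number}. The numeration system of $\beta$ is
\[
G_k=1+\sum_{j=1}^ka_jG_{k-j}\qquad(k\ge0),
\]
and $n=\sum_k\eps_k(n)G_k$ denotes the greedy expansion of an integer $n\ge0$. Purely periodic sequences $(a_j)$ give the usual linear recurrence systems, such as
\begin{equation}\label{equal}
G_{k+d}=a\,(G_{k+d-1}+\dots+G_k).
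\end{equation}

\begin{definition}
Let $\psi_\beta(n)$ be the density of the integers whose digit sequence $\eps_0\eps_1\dots$ precedes that of $n$ lexicographically. The $\boldsymbol\beta$-adic Halton sequence is $(\psi_{\beta_1}(n),\dots,\psi_{\beta_s}(n))_{n\ge0}$.
\end{definition}

The density exists by Lemma \ref{sums}. The map $\psi_\beta$ is the extended Monna map of Hofer and Ziegler \cite{HZ}. For the systems \eqref{equal} it is the ordinary Monna map $\sum_k\eps_k(n)\beta^{-k-1}$.

Hofer, Iac\`o and Tichy \cite{HIT}, \cite[Chapter 4]{Iaco} stated unique ergodicity of the product of the odometers, and hence uniform distribution, for systems \eqref{equal} with pairwise coprime coefficients and $\beta_i^k/\beta_j^l\notin\Q$. The last condition was amended in \cite{IST}, where purely discrete spectrum is also proved for a larger class of Pisot bases. Decreasing coefficients are treated in \cite{HZ}, and further variants in \cite{JLN}. Discrepancy bounds were found by Drmota \cite{Drmota} for the golden ratio combined with integer bases, and by Thuswaldner \cite{Thus} for $m$-bonacci bases.

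All these results concern Pisot bases with discrete spectrum. In that case an ergodic product is automatically uniquely ergodic. For a general base the odometer can be weakly mixing, and ergodicity of the product does not determine the distribution of the orbit of $0$.

Write $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$, let $\|t\|$ be the distance from $t$ to $\Z$, and put
\[
\Gamma_\beta=\Big\{\theta\in\T:\ \sum_{k\ge0}\|\theta G_k\|^2<\infty\Big\}.
\]

\begin{theorem}\label{main}
Let $\beta_1,\dots,\beta_s>1$ be real numbers with $\log\beta_i/\log\beta_j\notin\Q$ for $i\ne j$. The following are equivalent.
\begin{enumerate}
\item[(a)] If $\theta_i\in\Gamma_{\beta_i}$ and $\theta_1+\dots+\theta_s=0$ in $\T$, then every $\theta_i$ is $0$.
\item[(b)] The product measure is the only joining of the $s$ odometers.
\item[(c)] The $\boldsymbol\beta$-adic Halton sequence is u.d.\ in $[0,1[^s$.
\end{enumerate}
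The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) hold for all bases.
\end{theorem}

For linear recurrence systems each odometer is uniquely ergodic \cite{GLT}, so (b) is the unique ergodicity considered in \cite{HIT,Iaco}. Condition (a) takes a simple form in the following two cases.

\begin{corollary}\label{generic}
There is a countable set $\mathcal E$ with the following property. For pairwise multiplicatively independent bases outside $\mathcal E$, the sequence is u.d.\ if and only if no prime divides all but finitely many $G_k$ in two of the numeration systems. If these bases also lie in $]1,2[$, the sequence is always u.d.
\end{corollary}

\begin{corollary}\label{pisot}
For systems \eqref{equal} with coefficients $a^{(i)}$ and orders $d_i$, the sequence is u.d.\ if and only if the $a^{(i)}$ are pairwise coprime and the numbers $1$ and $\beta_i^{\,j}$ $(1\le i\le s,\ 1\le j<d_i)$ are linearly independent over $\Q$.
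\end{corollary}

Section 2 describes the odometer and a flow that approximates it at large scales. Section 3 compares the flows of two bases. Section 4 transfers the comparison to the odometers, and Section 5 deduces uniform distribution. If a base is not a Parry number, rare long carries may account for a fixed part of the norm of the functions that we study. Lemma \ref{carry} handles this by showing that long carries in two such bases cannot be synchronized.

As in work on Cobham's theorem \cite{Durand} and on normal numbers \cite{HS}, multiplicative independence enters through an irrational rotation on the set of scales. The passage from two bases to several uses a theorem of Host \cite{Host}.

\section{Preliminary topics}

\subsection{The odometer}

We use the adic model of the odometer (cf.\ \cite{Sol}) with a countable alphabet. Let $\zeta$ be the substitution $j\mapsto0^{a_{j+1}}(j+1)$ on $\{0,1,\dots\}$, and put
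\[
h_k(j)=|\zeta^k(j)|=1+\sum_{i=1}^ka_{j+i}G_{k-i}.
\]
Parry's inequality $a_{j+1}a_{j+2}\ldots\le a_1a_2\ldots$ \cite{Parry} gives $h_k(j)\le h_k(0)=G_k$. We have $\sum G_kz^k=(1-z)^{-1}(1-\sum a_jz^j)^{-1}$. As $a_1\ge1$, the only pole in $|z|\le1/\beta$ is the simple pole $1/\beta$. Hence there are $C_\beta>0$ and $1<\beta_0<\beta$ such that, uniformly in $j$,
\begin{equation}\label{heights}
h_k(j)=C_\beta\ell_j\beta^k+O(\beta_0^k).
\end{equation}

Let $X$ be the Polish space of sequences $x=(j_k,\eps_k)_{k\ge0}$ in which $j_k$ is the letter at position $\eps_k$, counted from $0$, of $\zeta(j_{k+1})$. Let $S$ be the shift and $r_k(x)=\sum_{i<k}\eps_iG_i$. We call $S^{-k}\{y\}$ a \emph{$k$-tile of type $j=j_0(y)$}. The function $r_k$ numbers its points from $0$ to $h_k(j)-1$. Since $r_i<G_i$ for all $i$, the sum defining $r_k$ is a greedy expansion. The form of $\zeta$ shows that
\begin{equation}\label{last}
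x\text{ is the last point of its $m$-tile}\iff j_0(x)\ge m,
\end{equation}
and in this case the tile has type $j_0(x)-m$.

The \emph{odometer} $T$ sends $x$ to the next point of its $m$-tile, for any $m>j_0(x)$. It is a continuous bijection from $X$ onto $X\setminus\{\mathbf0\}$, and $T^n\mathbf0$ has the digits of $n$. It sends the last point of $S^{-k}\{y\}$ to the first point of $S^{-k}\{Ty\}$.

The digits $\eps_k$ determine $x$. Indeed, they determine the digits of $T^nx$, because $r_m(T^nx)=r_m(x)+n$ for large $m$. Moreover, $j_0(T^nx)$ is the index of the first nonzero digit of $T^{n+1}x$, and \eqref{last} then gives every $j_k(x)$. Thus $T$ is the usual addition of $1$ on digit sequences.

Give each nonempty set $\{j_k=j,\ r_k=r\}$ the mass $(1-\beta^{-1})\beta^{-k-j}$. These masses are consistent because $\sum a_j\beta^{-j}=1$. They define a non-atomic $T$-invariant probability measure $\mu$. We say that a function has \emph{level $k$} if it depends only on $(j_k,r_k)$.

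\begin{lemma}\label{sums}
Let $f$ have level $k$, with $|f|\le1$ and $\int f\,d\mu=0$. For $m\ge k$, the sum of $f$ over any $m$-tile is $O(\beta^k\beta_0^{m-k})$, and
\begin{equation}\label{mixing}
\Big|\int f\cdot(g\circ S^m)\,d\mu\Big|\ll(\beta_0/\beta)^{m-k}\|g\|_\infty .
\end{equation}
The map $T$ is ergodic, and the orbit of $\mathbf0$ is equidistributed for $\mu$.
\end{lemma}

\begin{proof}
Put $n=m-k$. By \eqref{last}, for $b\le n$ the word $\zeta^n(j)$ has $h_{n-b}(j)$ letters that are at least $b$. By \eqref{heights}, a letter $b<n$ therefore occurs
\[
(1-\beta^{-1})\beta^{-b}h_n(j)+O(\beta_0^{n-b})
\]
times. Exactly one letter is at least $n$, and the main terms for $b\ge n$ add up to $O(1)$. The sum $s_b$ of $f$ over a $k$-tile of type $b$ satisfies $|s_b|\le G_k$ and $\sum_b\beta^{-b}s_b=0$. This proves the first claim, and \eqref{mixing} follows by integrating over the tiles.

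Invariant functions are constant on tiles, so \eqref{mixing} gives ergodicity. Finally, $\{T^n\mathbf0:n<N\}$ is a disjoint union of tiles, with $\eps_m(N)$ $m$-tiles for each $m$. This gives equidistribution.
\end{proof}

Fix $d$ such that $\zeta^d(1)$ begins with $0$. This is possible because infinitely many $a_j$ are nonzero. Then $\zeta^{d+1}(0)$ begins with $\zeta^d(0)0$. Put
\[
E_k=\{j_{k+d+1}=0,\ r_{k+d+1}<G_k\}.
\]
For $x\in E_k$, the points $x$ and $T^{G_{k+d}}x$ have the same $(j_k,r_k)$, and their digits differ only at index $k+d$. We have $\mu(E_k)\to\alpha>0$. Since $E_k$ is a union of $k$-tiles, \eqref{mixing} shows that $\mathbf1_{E_k}\to\alpha$ weakly in $L^2$. This is the partial rigidity found for finite substitutions by Dekking and Keane \cite{DK}.

The next lemma uses a martingale argument familiar from linearly recurrent systems \cite{CDHM}.

\begin{lemma}\label{eigen}
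The number $e(\theta)$ is an eigenvalue of $(X,\mu,T)$ if and only if $\theta\in\Gamma_\beta$.
\end{lemma}

\begin{proof}
Let $f$ be an eigenfunction with $|f|=1$, and let $f_k$ be its conditional expectation given $(j_k,r_k)$. This martingale converges to $f$, and $\mu(j_k=0)$ is bounded below. Hence
\begin{equation}\label{mart}
f_k=\chi_k\,e(r_k\theta)\quad\text{on }\{j_k=0\},\qquad|\chi_k|\to1,
\end{equation}
for some constants $\chi_k$. Comparing the values at $x\in E_k$ and at $T^{G_{k+d}}x$ gives
\[
|e(\theta G_{k+d})-1|^2\,|\chi_{k+d+1}|^2\,\mu(E_k)\le4\|f_{k+d+1}-f_k\|_2^2.
\]
The right side is summable, so $\theta\in\Gamma_\beta$.

Conversely, let $\delta_k\equiv\theta G_k\pmod1$ with $\sum\delta_k^2<\infty$. By \eqref{mixing}, the covariances of the digits decay exponentially. Thus $g=\sum_k\delta_k(\eps_k-\int\eps_k\,d\mu)$ converges in $L^2$. As $T$ changes only finitely many digits, $g\circ T-g\equiv\theta\pmod1$ almost everywhere. So $e(g)$ is an eigenfunction.
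\end{proof}

\subsection{The flow and joinings}

Let $(\Phi_u)$ be the suspension flow over $T$ on
\[
\Omega=\{(x,t):\ 0\le t<\ell_{j_0(x)}\},
\]
with its ergodic probability measure $\hat\mu$. We call $t$ the \emph{height} and $\{t=0\}$ the \emph{floor}. A passage through a $k$-tile of type $j$ lasts $\beta^k\ell_j$, and such passages begin at mean rate $O(\beta^{-k})$. At $(x,t)$, the time since the current passage began is
\begin{equation}\label{elapsed}
\sum_{i<k}\eps_i\beta^i+t<\beta^k .
\end{equation}
In particular, $\Phi_{\beta^{k+d}}(x,t)=(T^{G_{k+d}}x,t)$ for $x\in E_k$.

A \emph{joining} of measure preserving systems is an invariant measure on their product with the given marginals. Two systems are \emph{disjoint} if their only joining is the product measure. A joining $\lambda$ of two systems defines an intertwining contraction $J$ between their $L^2$ spaces, by $\langle Jf,f'\rangle=\int f\otimes\overline{f'}\,d\lambda$. We write $Tf=f\circ T$ and denote the spectral measure of $f$ by $\sigma_f$. For a trigonometric polynomial $p(\xi)=\sum p_ne(n\xi)$ we put $p(T)=\sum p_nT^n$, so that $\sigma_{p(T)f}=|p|^2\sigma_f$.

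\begin{lemma}\label{rigid}
Let $\lambda$ be a joining of $T$ (or $\Phi$) with another system, and suppose that the product measure is ergodic. Put $R_k=T^{G_{k+d}}$ (or $R_k=\Phi_{\beta^{k+d}}$). If $JR_kf\to\int f$ weakly for every $f$, along some sequence $k\to\infty$, then $\lambda$ is the product measure.
\end{lemma}

\begin{proof}
Approximation by functions of finite level gives $\|\mathbf1_{E_k}(R_kf-f)\|_2\to0$. For bounded $f,f'\ge0$ it follows that
\[
\int f\int f'=\lim\langle R_kf,J^*f'\rangle\ge\lim\langle\mathbf1_{E_k}f,J^*f'\rangle=\alpha\int f\otimes f'\,d\lambda .
\]
So $\lambda$ is absolutely continuous with respect to the ergodic product measure, and the two are equal.
\end{proof}

\section{Two bases at large scales}

Fix $\beta,\gamma>1$ with $\log\beta/\log\gamma\notin\Q$. Primes mark the objects attached to $\gamma$, and $\lambda$ is a joining of $T$ and $T'$. The first lemma plays rigidity against mixing, as in \cite{Chaika,CH}.

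\begin{lemma}\label{ae}
For almost every $c>0$, the flows $(\Phi_u)$ and $(\Phi'_{cu})$ are disjoint.
\end{lemma}

\begin{proof}
Let $\mathcal H\subset L^2(\hat\mu')$ be the orthogonal complement of the eigenfunctions. For $g\in\mathcal H$, Wiener's theorem shows that $c\mapsto\langle\Phi'_{c\beta^{k+d}}g,g\rangle$ tends to $0$ in $L^2$ on compact subsets of $]0,\infty[$. Take a diagonal subsequence for a countable dense set of $g$, and polarize. Along it, $\Phi'_{c\beta^{k+d}}\to0$ weakly on $\mathcal H$ for almost every $c$.

Discard the countably many $c$ for which the flows share a nonzero eigenfrequency. For the other $c$ the product is ergodic, and every joining operator maps functions of mean zero into $\mathcal H$. Now apply Lemma \ref{rigid}.
\end{proof}

Let $\mathcal C$ be a set of such $c$ that has full measure and satisfies $\beta\mathcal C=\gamma\mathcal C=\mathcal C$. Define
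\[
\pi_k:X\to\Omega,\qquad\pi_k(x)=\big(S^kx,\ \ell_{j_k}r_k/h_k(j_k)\big).
\]
By \eqref{heights}, the height is $r_k/G_k+o(1)$ uniformly, and $(\pi_k)_*\mu\to\hat\mu$ weakly. Let $\mathcal D$ be the space of bounded Borel functions on $\Omega$ that are continuous almost everywhere. For $\varphi\in\mathcal D$ put $I_{k,\theta}\varphi=e(\theta r_k)\,\varphi\circ\pi_k$.

\begin{lemma}\label{rank}
Consider a sequence of triples $(k,l,\theta)$ with $k,l\to\infty$ and $G_k/G'_l\to c\in\,]0,\infty[$. Along a subsequence the following hold.
\begin{enumerate}
\item[(i)] The measures $(\pi_k\times\pi'_l)_*\lambda$ converge to a joining $\Lambda$ of $(\Phi_u)$ and $(\Phi'_{cu})$.
\item[(ii)] The forms $\langle JI_{k,\theta}\varphi,I'_{l,\theta}\varphi'\rangle$ converge on $\mathcal D\times\mathcal D'$. If $c\in\mathcal C$, the limit form has rank at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
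The marginals converge, so the measures in (i) are tight. We may assume that they converge to $\Lambda$, and that the images of $e(\theta(r_k-r'_l))\lambda$ converge to a complex measure $\Lambda^*$ with $|\Lambda^*|\le\Lambda$. Then the forms converge to
\[
B(\varphi,\varphi')=\int\varphi\otimes\overline{\varphi'}\,d\Lambda^* .
\]
We may also assume that $e(-\theta h_k(j))\to z(j)$ for every $j$, and likewise for $\gamma$.

For $u\ge0$ and $\Phi_u(y,t)=(T^iy,\tilde t)$, set
\[
U_u\varphi(y,t)=\varphi(T^iy,\tilde t)\prod_{0\le b<i}z(j_0(T^by)).
\]
These operators preserve $\mathcal D$ and extend to a unitary flow on $L^2(\hat\mu)$. Let $n/G_k\to u$ with $n\ge0$. If $S^kx=y$ and $S^kT^nx=T^iy$, then
\[
r_k(T^nx)=r_k(x)+n-\sum_{0\le b<i}h_k(j_0(T^by)).
\]
By \eqref{heights}, outside a set of measure $o(1)$ the points $\pi_kT^nx$ and $\Phi_u\pi_kx$ have the same first coordinate, and their heights differ by $o(1)$. The displayed identity therefore gives
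\[
\|e(-n\theta)T^nI_{k,\theta}\varphi-I_{k,\theta}U_u\varphi\|_2\to0 .
\]
The same holds for $\gamma$, with $cu$ in place of $u$. Since $\lambda$ is invariant, $B(U_u\varphi,U'_{cu}\varphi')=B(\varphi,\varphi')$. This argument with $\theta=0$ proves (i).

If $c\in\mathcal C$, then $\Lambda=\hat\mu\times\hat\mu'$. So $B(\varphi,\varphi')=\langle K\varphi,\varphi'\rangle$ for an integral operator $K$ with bounded kernel, and $KU_u=U'_{cu}K$. The compact operator $K^*K$ commutes with $U$, so $(\ker K)^\perp$ is spanned by eigenfunctions of $U$.

Let $\varphi_1,\varphi_2$ be two of these. By ergodicity, they and their images under $K$ have constant nonzero modulus. The quotients $\varphi_1/\varphi_2$ and $K\varphi_1/K\varphi_2$ are eigenfunctions of $(\Phi_u)$ and $(\Phi'_{cu})$ with the same frequency. By disjointness this frequency is $0$, so $\varphi_1/\varphi_2$ is constant. Thus $K$ has rank at most one.
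\end{proof}

We also need a weaker form of independence that holds for \emph{every} $c$.

\begin{lemma}\label{carry}
Suppose that neither $\beta$ nor $\gamma$ is a Parry number. Let $c>0$, and let $\Lambda$ be a joining of $(\Phi_u)$ and $(\Phi'_{cu})$. Then $\Lambda$-almost surely the two orbits are never on their floors at the same time.
\end{lemma}

\begin{proof}
The common floor times form a stationary random set $P$. Suppose that its intensity $\rho$, the mean number of points per unit time, is positive.

\emph{Step 1: common differences.} Call two elements of $P$ partners if they belong to one passage of $\Phi$ through a $(k+n)$-tile and have the same $r_k$. By \eqref{elapsed}, their distance lies in $\beta^kQ$, where $Q\subset\,]0,\infty[$ is a finite set depending only on $n$ and $\beta$. In each passage at most $G_k$ elements have no later partner. Such elements have intensity $O(\beta^{-n})$, which is below $\rho/2$ for a suitable fixed $n$.

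Hence for each $k$ there is $q_k\in Q$ such that $P\cap(P-q_k\beta^k)$ has intensity at least $\rho/(2|Q|)$. Put $u_k=cq_k\beta^k$. The floor times $w$ of $\Phi'$ for which $w+u_k$ is also a floor time have intensity bounded below, uniformly in $k$. In particular $u_k$ is a sum of numbers $\ell'_j$, so $u_k\in\Z[\gamma]$.

\emph{Step 2: two Salem bases.} Two of the $q_k$ coincide, so some positive power $\omega$ of $\beta$ lies in $\Q(\gamma)$. Suppose that both bases are Salem numbers. The automorphism $*:\gamma\mapsto1/\gamma$ acts as complex conjugation in every non-real embedding of $\Q(\gamma)$. The unit $\omega$ has modulus $1$ in one such embedding. Hence $\omega\omega^*=1$, and $\omega$ has modulus $1$ in all of them. There are only two real embeddings, so the units with this property form a group of rank one. It contains $\omega$ and $\gamma$, which contradicts multiplicative independence.

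\emph{Step 3: a conjugate expansion.} By symmetry we may now assume that $\gamma$ is not a Salem number. It is not a Pisot number either, since these are Parry numbers \cite{Bertrand,Schmidt}. So there is a ring homomorphism $\iota:\Z[\gamma]\to\mathbb K$ with $|\iota(\gamma)|>1$, where either $\mathbb K=\mathbb C$ and $\iota(\gamma)\ne\gamma$, or $\mathbb K$ is a finite extension of some $\Q_p$. For transcendental $\gamma$, take $\iota(\gamma)=2\gamma$. For an algebraic integer, take another conjugate outside the unit circle. For any other algebraic number, take a $p$-adic embedding in which it is not integral.

If $\xi=\sum_i\eps_i\gamma^i$ is the greedy expansion of a real number $\xi\ge0$, put
\[
D(\xi)=\sum_i\eps_i\,\iota(\gamma)^i\in\mathbb K.
\]
The function $D$ is locally bounded, right continuous, and continuous outside a countable set. It satisfies $D(\gamma\xi)=\iota(\gamma)D(\xi)$ and $D(1)=1$.

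Floor times followed by a fibre shorter than $\epsilon$ have intensity tending to $0$ with $\epsilon$. By Step 1, a $\hat\mu'$-random point and its image under $\Phi'_{u_k}$ therefore have equal heights with probability at least some $\delta_1>0$. For large $k$, choose $m$ with
\[
w_k=u_k\gamma^{-m}\in[\gamma^{-n'-1},\gamma^{-n'}[\,.
\]
If $n'$ is a large constant, the two points lie in different passages through $m$-tiles with probability $O(w_k)\le\delta_1/2$.

The time $\xi$ elapsed in the current passage has density $O(\gamma^{-m})$ on $[0,\gamma^m[$. Formula \eqref{elapsed} splits its greedy expansion into integer and fractional parts. So equal heights within one passage imply $D(\xi+u_k)-D(\xi)=\iota(u_k)$. After rescaling, there is $\delta_2>0$ such that all these $w_k$ lie in the first projection $W$ of
\[
\big\{(w,y)\in[0,1]\times\mathbb K:\ \mathrm{Leb}\{\xi\in[0,1]:D(\xi+w)-D(\xi)=y\}\ge\delta_2\big\}.
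\]
This set is compact, by Fatou's lemma and the properties of $D$. The sequence $k\log\beta$ is dense modulo $\log\gamma$, and $Q$ is finite. Hence finitely many translates of the closure of $\{\log w_k\}$ cover $\mathbb R/(\log\gamma)\Z$. It follows that $W$ has positive measure.

\emph{Step 4: additivity.} Choose $y(w)$ measurably for $w\in W$. The set
\[
E=\{(\xi,\xi'):\ \xi'-\xi\in W,\ D(\xi')-D(\xi)=y(\xi'-\xi)\}
\]
has positive area. Let $(\xi_0,\xi'_0)$ be a density point. A greedy expansion never ends in $a'_1a'_2\dots$, so $\xi_0$ lies in infinitely many full cylinders $[b,b+\gamma^{-i}[$, that is, cylinders of type $0$. On each of them
\[
D(b+\gamma^{-i}x)=D(b)+\iota(\gamma)^{-i}D(x)\qquad(0\le x<1).
\]
Take $x_1,x_2,x',h$ independent and uniform in $[0,1/2[$. With probability tending to $1$ as $i\to\infty$, the four points
\[
\big(b+\gamma^{-i}(x+\tilde h),\ \xi'_0+\gamma^{-i}(x'+\tilde h)\big),\qquad x\in\{x_1,x_2\},\quad\tilde h\in\{0,h\},
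\]
lie in $E$. Subtracting the four relations gives
\[
D(x_1+h)-D(x_1)=D(x_2+h)-D(x_2).
\]
This identity does not involve $i$. It therefore holds almost everywhere, and by right continuity everywhere on $[0,1/2[^3$. Taking $x_2=0$ and rescaling, we see that $D$ is additive. Thus $D(x)=x$ for rational $x\ge0$. In the $p$-adic case this contradicts boundedness on $[0,1]$. In the complex case right continuity gives $\iota(\gamma)=D(\gamma)=\gamma$, again a contradiction.
\end{proof}

\section{Products of odometers}

We first show that certain correlation determinants are small at most scales. We then show that a continuous spectral component of $J$ would make them large.

\subsection{Small determinants}

Fix $R\ge1$ and $0<\eta<1$. Constants in this subsection may depend on $R,\eta,\beta,\gamma$. For large $k$, define $l=l(k)$ by
\[
c_k=C_\beta\beta^k/(C_\gamma\gamma^l)\in[1,\gamma[\,,
\]
and put $n=\lceil\eta\beta^k\rceil$ and $H=\lceil R\beta^k\rceil+n$. Let $\mathcal F_{k,\theta}$ consist of the functions
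\begin{equation}\label{class}
F=\frac1n\sum_{0\le i<n}e(-i\theta)T^iF^0,\qquad F^0=p(T)f,
\end{equation}
where $f$ depends only on $r_k$, $\deg p\le R\beta^k$ and $\|F^0\|_2\le2$. Define $\mathcal F'_{k,\theta}$ with the same $n$ and the same degree bound, using $T'$ and functions of $r'_l$. Finally, let
\[
v(x)=\max_{|i|\le H}j_0(T^ix)
\]
be the length of the longest carry near $x$, and define $v'$ in the same way.

\begin{lemma}\label{point}
For $F\in\mathcal F_{k,\theta}$ and $i\ge0$, put $V_i=\{\max(v,k)=k+i\}$ and $b_i=\beta^{-i/2}\sup_{V_i}|F|$.
\begin{enumerate}
\item[(i)] We have $\mu(V_i)\ll\beta^{-i}$ and $\sum_ib_i^2\ll1$. If $\beta$ is a Parry number, then $b_i\ll\beta^{-i/2}$.
\item[(ii)] Fix a large integer $L$. Every sequence of such $F$ with $k\to\infty$ has a subsequence along which $\|F\mathbf1_{\{v<k+L\}}-I_{k+L,\theta}\varphi\|_2\to0$ for some $\varphi\in\mathcal D$.
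\end{enumerate}
The same holds for $\mathcal F'_{k,\theta}$, with $\gamma,l$ in place of $\beta,k$.
\end{lemma}

\begin{proof}
Write $F[w]=F(T^w\mathbf0)$, and similarly for $F^0$ and $f$. Let $m\ge k$. By \eqref{last}, the condition $v(x)<m$ means $H\le r_m<h_m(j_m)-H-1$. In that case $F(x)=F[r_m(x)]$. Integrating $|F^0|^2$ over the $m$-tiles of type $0$ gives
\[
\sum_{R\beta^k\le w<G_m-R\beta^k}|F^0[w]|^2\ll\beta^m .
\]
Take $m=k+L$. By Cauchy--Schwarz, $e(-r\theta)F[r]$ is bounded and $\frac12$-H\"older as a function of $r/G_m$ on $H\le r<G_m-H-1$, with constants depending on $L$. Along a subsequence it converges uniformly to a continuous function $\varphi_0$, and $H/G_m\to t_0$. This proves (ii), with
\[
\varphi(y,t)=\varphi_0(t)\,\mathbf1_{\{t_0\le t\le\ell_{j_0(y)}-t_0\}} .
\]
It also bounds each fixed $b_i$. The estimate for $\mu(V_i)$ follows from $\mu(j_0=m)\le\beta^{-m}$.

Choose $k_1=k+O(1)$, $k_1>k$, such that $h_m(1)>10H$ for $m\ge k_1$. Suppose that $v(x)=j_0(T^ux)=m\ge k_1$, where $|u|\le H$. Then $T^ux$ ends an $m$-tile of type $0$. Such tiles have $G_m>10H$ points, so $u$ is unique. Consequently $T^ix$ has the same first $m$ digits as $G_m-1-u+i$, for $|i|\le H$. Hence
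\[
|F(x)|^2\le\frac{s_m}n,\qquad s_m=\sum_{|w-G_m|\le3H}|F^0[w]|^2 .
\]
The sets $\{j_{m+1}=0,\ |r_{m+1}-G_m|\le3H\}$, $m\ge k_1$, are disjoint, because $\max_{|i|\le4H}j_0(T^ix)=m$ on the $m$-th set. Integrating $|F^0|^2$ over them gives $\sum_{m\ge k_1}\beta^{-m}s_m\ll1$. Thus $\sum b_i^2\ll1$.

If $\beta$ is a Parry number, the $\ell_j$ take finitely many values, and we can arrange $h_{k_1}(j)>10H$ for all $j$. For $1\le w\le5H$ we then have
\[
f[G_m-w]=f[h_{k_1}(m-k_1)-w],\qquad f[G_m+w-1]=f[w-1].
\]
So $s_m$ depends on $m$ only through the sequence $(a_{m-k_1+i})_{i\ge1}$. It therefore equals $s_{m'}$ for some $m'\in[k_1,k_1+O(1)]$. Hence $s_m\ll\beta^k$, and $F$ is uniformly bounded.
\end{proof}

Let $\Delta_k$ be the supremum of $|\det(\langle JF_a,F'_b\rangle)_{a,b=1,2}|$ over all $\theta$, all $F_1,F_2\in\mathcal F_{k,\theta}$ and all $F'_1,F'_2\in\mathcal F'_{k,\theta}$.

\begin{lemma}\label{det}
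Along any sequence $k\to\infty$ with $c_k\to c\in\mathcal C$, we have $\Delta_k\to0$.
\end{lemma}

\begin{proof}
Multiply the functions by $\mathbf1_{\{v<k+L\}}$ and $\mathbf1_{\{v'<l+L\}}$ respectively. As $c(\beta/\gamma)^L\in\mathcal C$, Lemmas \ref{point}(ii) and \ref{rank}(ii) show that the resulting determinants tend to $0$ for each fixed large $L$. It remains to prove that the truncation error in each entry tends to $0$ as $L\to\infty$, uniformly in $k$ and in the functions.

This error is at most
\[
\sum_{\max(i,i')\ge L}b_ib'_{i'}K_{i,i'},\qquad K_{i,i'}=\beta^{i/2}\gamma^{i'/2}\lambda(V_i\times V'_{i'}).
\]
The bounds on the marginals give $K_{i,i'}\ll\exp(-|i\log\beta-i'\log\gamma|/2)$. By Schur's test, the terms with $|i\log\beta-i'\log\gamma|>M$ contribute $O(e^{-M/2})$. Fix a large $M$. The remaining band has $O(M)$ entries in each row and column, and in it both indices tend to infinity with $L$. If one base is a Parry number, Cauchy--Schwarz and Lemma \ref{point}(i) finish the proof.

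Otherwise it suffices to show that $K_{i,i'}\to0$ in the band as $i\to\infty$, uniformly in $k$. Suppose that $K_{i,i'}\gg1$ along some such sequence. Put $m=k+i$ and $m'=l+i'$. We may assume that $G_m/G'_{m'}\to\tilde c\in\,]0,\infty[$. By invariance of $\lambda$, the set
\[
Y=\{(x,x'):\ j_0(x)=m,\ j'_0(T'^wx')=m'\text{ for some }|w|\le2H\}
\]
has measure $\gg\beta^{-i}/H\gg\beta^{-m}$.

The sets $(T\times T')^{-u}Y$ with $2H<u<\frac12\min(G_m,G'_{m'})$ are disjoint, so their union has measure $\gg1$. On this union, $x$ and $x'$ lie in an $m$-tile and an $m'$-tile of type $0$, whose ends are at most $2H=o(G_m)$ steps apart. A limit joining from Lemma \ref{rank}(i), taken at the levels $m,m'$, therefore gives positive mass to
\[
\{j_0(y)=j'_0(y')=0,\ 1-t'=\tilde c(1-t)\}.
\]
From this set both flows reach their floors at time $1-t$. This contradicts Lemma \ref{carry}.
\end{proof}

\subsection{Polynomials adapted to a non-atomic measure}

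\begin{lemma}\label{filter}
For $\beta>1$ and $0<\eta<1$ there is $R$ with the following property. Let $\mathcal S\subset\mathbb N$ contain at least half of every sufficiently long interval of $\mathbb N$. Then there is $\delta>0$ such that the following holds for every non-atomic probability measure $\sigma$ on $\T$ and every positive measure $\nu$ of mass at most $\delta$. For infinitely many $k\in\mathcal S$ there are $\theta\in\T$ and a two-dimensional space of trigonometric polynomials $p$ of degree at most $R\beta^k$, all satisfying
\begin{equation}\label{local}
\int|p|^2d\nu+\int_{\|\xi-\theta\|>\beta^{-k}}|p|^2d\sigma\le\eta^2\int|p|^2d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Here $C$ denotes absolute constants, and the constants implied by $\ll$ are absolute. Put $\bar\sigma=\sigma+\nu/\delta$, a measure of mass at most $2$. We fix $\delta$ in Step 2.

\emph{Step 1: the centre.} Divide $\T$ into $M$ equal arcs, with $M$ large. Summing over the arcs, we find an arc $I$ with $m=\sigma(I)>0$ and
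\[
\int(1+M\operatorname{dist}(\xi,I))^{-2}d\bar\sigma\le Cm.
\]
Let $\theta$ divide $I$ into two arcs of equal $\sigma$-mass, and use the coordinate $t=\xi-\theta\in\,]-\frac12,\frac12]$. Then
\begin{equation}\label{window}
\int(1+M|t|)^{-2}d\bar\sigma\le Cm .
\end{equation}
Choose $r_0\le1/M$ with $\sigma(I\cap[-r_0,r_0])=3m/4$. Both $[-r_0,0]$ and $[0,r_0]$ have mass at least $m/4$.

Let $r$ run through the numbers $2^ir_0\le2/M$ with $i\ge1$. The sets $\{r/2<|t|\le r\}$ have total $\sigma$-mass at least $m/4$, while
\[
\sum_r(t/r)^2(1+|t|/r)^{-4}\le C(1+M|t|)^{-2}.
\]
By \eqref{window}, one of these $r$ satisfies
\begin{equation}\label{annulus}
\int(t/r)^2(1+|t|/r)^{-4}d\bar\sigma\le C\int_{|t|\le r}(t/r)^2d\sigma .
\end{equation}

Let $Q$ be the space of functions $q=u+u'\sin(2\pi t)/r$ with $u,u'\in\mathbb C$, and put $B(q)=\int_{|t|\le r}|q|^2d\sigma$. On one of the two halves of $[-r,r]$ we have $|q|\ge|u|$, so $m|u|^2\le4B(q)$. By \eqref{window}, $\sigma([-r,r])\le Cm$. Hence also $|u'|^2\int_{|t|\le r}(t/r)^2d\sigma\ll B(q)$. Together with \eqref{window} and \eqref{annulus}, this yields
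\begin{equation}\label{profile}
\int|q|^2(1+|t|/r)^{-4}d\bar\sigma\le CB(q)\qquad(q\in Q).
\end{equation}

\emph{Step 2: the scale.} Put $\vartheta=(1+4\beta^{-2})/5<1$, and fix an integer $N\ge2$ with $\vartheta^N\beta^{20}\le\eta^2/8$. Let
\[
w_k=(1+\beta^{2k}\sin^2\pi t)^{-N},\qquad A_k(q)=\int|q|^2w_k\,d\sigma .
\]
The $A_k$ are positive definite Hermitian forms on $Q$, decreasing in $k$. Let $k_1$ be the largest integer with $\beta^{k_1}r\le1$. Then $w_{k_1}\ge11^{-N}$ on $[-r,r]$. For $k\ge k_1-K$ we also have $w_k\le4\beta^{4K+4}(1+|t|/r)^{-4}$. Fix $K$ large in terms of $N,\beta,\mathcal S$. By \eqref{profile},
\begin{equation}\label{growth}
\int|q|^2w_k\,d\bar\sigma\le\beta^{5K}A_{k_1}(q)\qquad(k_1-K\le k\le k_1).
\end{equation}

Thus $\det A_{k_1-K}\le\beta^{10K}\det A_{k_1}$. At least $K/2$ integers of $]k_1-K,k_1]$ lie in $\mathcal S$. One of them, say $k$, has $\det A_{k-1}\le\beta^{20}\det A_k$. Both eigenvalues of $A_{k-1}$ relative to $A_k$ are at least $1$, so $A_{k-1}\le\beta^{20}A_k$. For $|t|>\beta^{-k}$ we have $w_k\le\vartheta^Nw_{k-1}$. Therefore
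\[
\int_{|t|>\beta^{-k}}|q|^2w_k\,d\sigma\le\tfrac18\eta^2A_k(q).
\]
With $\delta=\eta^2\beta^{-5K}/8$, inequality \eqref{growth} gives the same bound for $\int|q|^2w_k\,d\nu$. Note that $k\to\infty$ as $M\to\infty$.

\emph{Step 3: the polynomials.} Define $\rho\in\,]0,1[$ by $4\rho=\beta^{2k}(1-\rho)^2$, so that $w_k=|(1-\rho)/(1-\rho e(t))|^{2N}$. Put
\[
P=\Big((1-\rho)\sum_{0\le i<N\beta^k}\rho^ie(it)\Big)^N .
\]
For large $k$ we have $\rho^{N\beta^k}\le e^{-N}$. So $|P|^2/w_k$ lies between $(1-e^{-N})^{2N}\ge\frac12$ and $(1+e^{-N})^{2N}\le2$. The space $PQ$ satisfies \eqref{local}, with $R=N^2+1$.
\end{proof}

\subsection{Joinings}

\begin{theorem}\label{two}
Let $\beta,\gamma>1$ be multiplicatively independent real numbers. For every joining of their odometers, $J$ vanishes on the orthogonal complement of the eigenfunctions.
\end{theorem}

\begin{proof}
Suppose that $\sigma_g$ is non-atomic and $Jg\ne0$. We have $\sigma_{Jg}\le\sigma_g$. For a small $\kappa\in\,]0,1[$, apply to $g$ the spectral projection on $\{d\sigma_{Jg}/d\sigma_g\ge\kappa^2\}$, and normalize. We obtain functions $g,g'$ with
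\[
Jg=\kappa g',\qquad\sigma_g\le\sigma:=\sigma_{g'},
\]
where $\sigma$ is a non-atomic probability measure. Put $\eta=\kappa/200$, take $R$ from Lemma \ref{filter}, and define $\Delta_k$ with these parameters.

Consider the limit points of $c_k$ along the indices with $\Delta_k\ge\kappa^2/2$. By Lemma \ref{det} they form a compact null set. Cover it by a finite union $O$ of open intervals with $\int_Odc/c<\frac14\log\gamma$. The sequence $\log c_k/\log\gamma$ is an orbit of an irrational rotation. Hence $\mathcal S=\{k:c_k\notin O\}$ satisfies the hypothesis of Lemma \ref{filter}. Moreover, $\Delta_k<\kappa^2/2$ for all large $k\in\mathcal S$.

Take $\delta$ from that lemma. Choose $f,f'$ depending on finitely many digits such that $\nu=\sigma_{g-f}+\sigma_{g'-f'}$ has mass at most $\delta$. For arbitrarily large $k\in\mathcal S$ we obtain $\theta$ and polynomials $p_1,p_2$ that are orthonormal in $L^2(\sigma)$ and satisfy \eqref{local}. Form $F_a\in\mathcal F_{k,\theta}$ from $p_a(T)f$ and $F'_a\in\mathcal F'_{k,\theta}$ from $p_a(T')f'$, as in \eqref{class}.

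The spectral multiplier of the average in \eqref{class} has modulus at most $1$. It differs from $1$ by at most $2\pi\eta$ on $\|\xi-\theta\|\le\beta^{-k}$. So \eqref{local} gives
\[
\|F_a-p_a(T)g\|_2\le10\eta,\qquad\|F'_a-p_a(T')g'\|_2\le10\eta .
\]
The matrix with entries $\langle Jp_a(T)g,p_b(T')g'\rangle$ is $\kappa$ times the identity. Each entry $\langle JF_a,F'_b\rangle$ differs from the corresponding one by at most $30\eta=0.15\kappa$. Therefore $\Delta_k\ge0.7\kappa^2$, a contradiction.
\end{proof}

For more than two bases we use the following result of Host \cite{Host}; see also \cite[\S4]{Ryzh}.

\begin{theorem}[Host]\label{host}
Let $\rho$ be a complex measure on $\{\xi\in\T^3:\xi_1+\xi_2+\xi_3=0\}$. Suppose that its projection to each pair of coordinates is absolutely continuous with respect to some product measure. Then its projection to each coordinate is the sum of a discrete measure and an absolutely continuous measure.
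\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, (a)$\Rightarrow$(b)]
By (a) and Lemma \ref{eigen}, the product measure is ergodic. We use induction on $s$, the case $s=1$ being trivial. Let $\lambda$ be a joining. By induction, its projection to any $s-1$ factors is the product measure. Let
\[
J:L^2(\mu_1)\to L^2(\mu_2\times\dots\times\mu_s)
\]
be the associated operator. The eigenfrequencies of the target are $\Gamma_{\beta_2}+\dots+\Gamma_{\beta_s}$. By (a), $J$ therefore annihilates every non-constant eigenfunction. For $s=2$, Theorem \ref{two} completes the proof.

For $s\ge3$, view $\lambda$ as a pairwise independent joining of $X_1$, $X_2$ and $X_3\times\dots\times X_s$. Take $L^2$ functions $f_1,f_2,f_3$ on these three systems, and write $T$ for each transformation. The correlation
\[
\int T^{n_1}f_1\otimes T^{n_2}f_2\otimes T^{n_3}f_3\,d\lambda
\]
is unchanged when the same integer is added to all $n_i$. For $n_3=0$, independence makes it a matrix coefficient of $f_1\otimes f_2$ under the product action of $\Z^2$. It is thus the Fourier transform of a measure $\rho$ that is absolutely continuous with respect to $\sigma_{f_1}\times\sigma_{f_2}$. The same reasoning applies to the other two pairs, so Theorem \ref{host} applies to $\rho$.

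If $\sigma_{f_1}$ is singular and non-atomic, the first projection of $\rho$ must vanish. As $f_2,f_3$ are arbitrary, $Jf_1=0$. On functions of mean zero, $J$ therefore retains only the absolutely continuous spectral part. By the Riemann--Lebesgue lemma, $JT^nf\to\int f$ weakly for every $f$. Lemma \ref{rigid} shows that $\lambda$ is the product measure.
\end{proof}

\section{Uniform distribution of the $\boldsymbol\beta$-adic Halton sequence}

We now pass from the odometers to the unit cube. For $x\in X$, let $\psi_\beta(x)$ be the measure of the set of points whose digits precede those of $x$. By Lemma \ref{sums}, $\psi_\beta(T^n\mathbf0)=\psi_\beta(n)$.

The digit cylinders of length $k$, taken in lexicographic order, are mapped into consecutive closed intervals. The length of each interval is the measure of its cylinder, which is at most $\beta^{-k}$. Hence $\psi_\beta$ is continuous and carries $\mu$ to Lebesgue measure. It is injective outside the null set of points that are mapped to endpoints.

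\begin{proof}[Proof of Theorem \ref{main}, (b)$\Rightarrow$(c)$\Rightarrow$(a)]
Let $\lambda_N$ be the empirical measure of the points $(T_1^n\mathbf0,\dots,T_s^n\mathbf0)$, $n<N$. Its marginals converge by Lemma \ref{sums}, and the $T_i$ are continuous. So $(\lambda_N)$ is tight and every limit is a joining. By the properties of $\psi_\beta$, statement (c) holds if and only if $\lambda_N\to\mu_1\times\dots\times\mu_s$. In particular, (b) implies (c).

Suppose that $\theta_i\in\Gamma_{\beta_i}$, $\sum\theta_i=0$ and, say, $\theta_1\ne0$. Let $f^{(i)}$ be corresponding eigenfunctions of modulus one. Consider one base, and choose $m$ with $G_{m-1}<N\le G_m$. For $m\ge k$, formula \eqref{mart} gives
\[
\frac1N\sum_{n<N}|f_k(T^n\mathbf0)-\chi_me(n\theta)|^2\ll\|f_k-f_m\|_2^2\le\|f_k-f\|_2^2 .
\]
Since $\prod_ie(n\theta_i)=1$, it follows for a large fixed $k$ that
\[
\liminf_{N\to\infty}\Big|\int f^{(1)}_k\otimes\dots\otimes f^{(s)}_k\,d\lambda_N\Big|\ge\frac12 .
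\]
The integrand is bounded and continuous. Its integral for the product measure is $0$, because $\int f^{(1)}d\mu_1=0$. So (c) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
We adapt Pisot's countability argument \cite{Pisot}. Let $\mathcal E$ be the set of $\beta$ for which some $\theta\in\Gamma_\beta$ satisfies $q\theta\ne0$ for all $1\le q\le a_1$. Represent such a $\theta$ by a real number, and let $K_k$ be an integer nearest to $\theta G_k$. The integer $H_k=G_{k+1}-a_{k+1}$ depends only on $a_1,\dots,a_k$. For $0\le a\le a_1$ we have
\[
(H_k+a)K_k/G_k=K_{k+1}+(a-a_{k+1})\theta+o(1).
\]
For large $k$, the digit $a_{k+1}$ is therefore the unique $a$ that brings the left side closest to an integer, and that integer is $K_{k+1}$. So a finite list $a_1,\dots,a_k,K_k$ determines $\beta$. Hence $\mathcal E$ is countable.

For $\beta\notin\mathcal E$, every element of $\Gamma_\beta$ has order at most $a_1$. Finite subgroups of $\T$ are independent exactly when no two contain the same $1/p$ with $p$ prime. Moreover, $1/p\in\Gamma_\beta$ means that $p\mid G_k$ for all large $k$. If $\beta<2$, then $a_1=1$ and $\Gamma_\beta=\{0\}$.
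\end{proof}

The condition on primes is needed even for transcendental bases. Let $(a_j)$ be $33$ followed by any sequence of blocks $11$ and $13$. Parry's condition holds, and $G_k$ is even for every $k\ge1$. This gives uncountably many bases, no two of which yield a u.d.\ sequence.

\begin{proof}[Proof of Corollary \ref{pisot}]
The polynomial $P(x)=x^d-a(x^{d-1}+\dots+1)$ is the minimal polynomial of the Pisot number $\beta$ \cite{Brauer}. Partial fractions give
\[
G_k=\operatorname{Tr}\big(\beta^{k+d}/(aP'(\beta))\big).
\]
If $\theta\in\Gamma_\beta$, the integers nearest to $\theta G_k$ eventually satisfy \eqref{equal}. The trace dual of $\Z[\beta]$ is $P'(\beta)^{-1}\Z[\beta]$. So these integers eventually equal $\operatorname{Tr}(\xi\beta^k/P'(\beta))$ for some $\xi\in\Z[\beta^{-1}]$, and $\theta=a\xi\beta^{-d}$. Conversely, $\|\theta G_k\|$ decays exponentially for every $\theta$ of this form. Since $1/a=\beta^{-1}+\dots+\beta^{-d}$, we obtain $\Gamma_\beta=\Z[\beta^{-1}]/\Z$.

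If $p\mid a$, then $1/p\in\Gamma_\beta$. If $p\nmid a$, the recurrence is reversible modulo $p$, and $G_0=1$ shows that $1/p\notin\Gamma_\beta$. The stated linear independence says that every relation $\sum\theta_i=0$ has only rational terms. Coprimality says that rational relations are trivial. Together they are equivalent to (a). They also imply multiplicative independence, because $\Q(\beta^m)=\Q(\beta)$ for a Pisot number. Both directions now follow from Theorem \ref{main}.
\end{proof}

Multiplicative independence cannot simply be dropped from Theorem \ref{main}, as two equal bases with $\Gamma_\beta=\{0\}$ show. We do not know whether it suffices to assume that the bases are distinct. We have also not determined the countable set $\mathcal E$, and our method gives no bound for the discrepancy.

\end{document}
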